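# Non-toric quivers from crossing legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct gauge theories for D3-branes at singularities defined by $(p,q)$ webs in which several 5-branes end on one 7-brane. Franco and Hanany proposed that a tachyonic quiver should be replaced by the quiver of the higher genus web obtained by resolving its crossing legs, and computed this quiver in one toric example. Brane tilings have since settled all toric cases, but the resolved web need not be toric. We give the quiver and superpotential in closed form, at any genus, whenever the 7-branes carrying more than one 5-brane are mutually local. We prove that they define a noncommutative crepant resolution of the singularity. This covers every fractional Seiberg dual of a toric web. The gauge groups are $SU(N)$ and $SU(2N)$. As an illustration we derive the non-toric genus 3 theory produced by one monodromy on $dP_2$.

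## 1. Introduction

A stack of D3-branes at a Calabi–Yau singularity carries an $\mathcal N=1$ quiver gauge theory. Many singularities can be drawn as webs of $(p,q)$ 5-branes ending on 7-branes, and Seiberg duality then becomes a sequence of Picard–Lefschetz monodromies. Interrupting the sequence gives a **fractional Seiberg dual** [2], whose quiver contains tachyons [3].

Franco and Hanany [1] traced these tachyons to crossing legs of the web. They proposed to resolve the crossing, which raises the genus, and to replace the tachyonic quiver by that of the new singularity. Their main result was this quiver and its superpotential for one monodromy of $dP_1$. It has genus 2 and six gauge groups.

That singularity is the cone over $Y^{3,2}$, and the toric problem is now completely solved by brane tilings [4, 5]. The del Pezzo cones, which have genus one, are also well understood: all their quivers have recently been shown to be related by Seiberg duality [6].

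This does not finish the problem posed in [1]. A monodromy generally changes the rank of a node, so that several 5-branes end on the same 7-brane. The resolved web is then described by a **generalized toric polygon** [7]. The corresponding threefolds have been constructed [8, 9], and their intersection numbers can be computed [10]. What is the gauge theory on D3-branes probing them? Extending brane tilings to this setting is a goal of current work [11], and related quivers arise in cluster reductions of dimer integrable systems [12]. To our knowledge, no general construction has been shown to give a quiver with superpotential that resolves these singularities.

In this paper we give such a construction for all webs whose multiply attached 7-branes are mutually local. The quiver is a closed chain of blocks. A 7-brane with $a$ attached 5-branes, in a polygon of height $h$, contributes a grid of $(a-1)\times(h-a-1)$ gauge groups of doubled rank.

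Several ingredients come from earlier work. The toric blocks are the elementary pieces of the dimers of Fock and Marshakov [13], and they correspond to the tilting ideals of [14]. The grid is the rectangular seed of the Grassmannian cluster category of Jensen, King and Su [15], which is built on the curve $x^a=y^{h-a}$. Matrix factorizations were used to compute quivers in [16], and gluing Calabi–Yau algebras along boundaries is an idea of [17]. What is new is the identification of a 7-brane with this category, the superpotential of the resulting two-sided block, and the proof that the chain resolves the singularity.

Section 2 describes the webs and their geometry. Section 3 defines the quiver and states the main result, which is proved in Sections 4 and 5. Section 6 applies it to fractional Seiberg duals.

## 2. Webs ending on parallel 7-branes

Consider $L$ 7-branes with primitive charges $C_i$. Let $N_i$ 5-branes end on the $i$-th one, with $\sum N_iC_i=0$, and write $C_i\cdot C_j=\det(C_i,C_j)$. Once all crossings are resolved, the legs are ordered by angle. The vectors $N_iC_i$ then form the boundary of a convex lattice polygon $P$.

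We assume that all 7-branes with $N_i>1$ are **mutually local**, and choose a frame in which their charges are horizontal. The polygon occupies heights $0\le k\le h$. It is bounded on the left by the graph of $-\lambda(k)$ and on the right by that of $\rho(k)$, with $\lambda$ and $\rho$ concave.

Label the horizontal 7-branes by $r$. We assume that there is at least one, that $h\ge3$, and that $1\le N_r\le h-1$. A brane with $N_r>h$ violates the s-rule, and one with $N_r=h$ is detached by a Hanany–Witten move. The genus of the web is [7]

$$g=\#\{\text{interior lattice points of }P\}-\tfrac12\sum_rN_r(N_r-1).$$

Put $a_r=N_r$ for a brane on the bottom side and $a_r=h-N_r$ for a brane on the top side. With $b_r=h-a_r$ and $\kappa_r\in\mathbb C^*$, define

$$f=\prod_r f_r,\qquad f_r=x^{a_r}+(\kappa_ry)^{b_r}. \tag{2.1}$$

Grade $\mathbb C[x,y,u,v]/(uv-f)$ by $\mathbb Z_h$, with

$$\deg x=1,\quad \deg y=-1,\quad \deg u=\delta\equiv\lambda(0)-\lambda(h),\quad \deg v=\rho(0)-\rho(h).$$

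Let $R$ be the subring spanned by the monomials $u^mx^iy^j$ of degree zero with

$$(h-k)\,i+k\,j\ \ge\ m\,[\,h\lambda(k)-(h-k)\lambda(0)-k\lambda(h)\,]\quad\text{for all }0\le k\le h, \tag{2.2}$$

and by the monomials $v^mx^iy^j$ of degree zero that obey the same inequality for $\rho$. The singularity of the web is $\mathcal X=\operatorname{Spec}R$.

To recognize this ring, replace $f_r$ by $x^{N_r}$ for each bottom brane and by $y^{N_r}$ for each top brane. Then $R$ is the toric ring of $P$. In terms of $t=xy$ and $w=y^h$, a bottom brane deforms a factor $t^{N_r}$ into $t^{N_r}+\kappa_r^{b_r}w$. This is the deformation by which 7-branes are described in [8].

The ring $R$ is normal and Gorenstein. Indeed, letting the $\kappa_r$ vary gives a flat family. Its fiber at $\kappa=0$ is the toric ring of the polygon obtained by moving all horizontal branes to the bottom. If $x$ has much larger weight than $y$, the family is positively graded, including the $\kappa_r$. Having normal Gorenstein fibers is an open condition and holds at the vertex, so it holds everywhere.

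The threefold need not be toric. Suppose there is one horizontal brane, with $a,b\ge2$. A two-dimensional torus acts on $\mathcal X$, and its field of invariants is generated by $x^a/y^b$. This pencil has two non-reduced members, at $x=0$ and $y=0$, and a reducible member, $uv=0$. Every effective action of a two-dimensional torus on an affine toric threefold is conjugate to that of a subtorus [18]. The pencil of a subtorus is given by a character and has at most two degenerate members. Hence $\mathcal X$ is not toric.

Finally, we say what it means for a quiver to describe $\mathcal X$. Let $\Lambda$ be its path algebra modulo the F-terms. It is a **noncommutative crepant resolution** (NCCR) if three conditions hold:

- $\Lambda=\operatorname{End}_R(\bigoplus_\alpha M_\alpha)$ for reflexive modules $M_\alpha$;
- $\Lambda$ is Cohen–Macaulay over $R$;
- $\Lambda$ has finite global dimension.

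Node $\alpha$ then has gauge group $SU(N\operatorname{rk}M_\alpha)$. For one probe and generic Fayet–Iliopoulos terms, the main branch of the moduli space is a crepant resolution of $\mathcal X$, derived equivalent to $\Lambda$ [19, Theorem 6.3.1]. The algebra is also 3-Calabi–Yau [14], which implies anomaly cancellation.

## 3. Building the quiver from blocks

A **slice** consists of $h$ nodes $c\in\mathbb Z_h$ with arrows $x:c+1\to c$ and $y:c\to c+1$, subject to $xy=yx$. Its algebra $\Pi$ is that of $\mathbb C^2/\mathbb Z_h$: the maps $c\to c'$ are the polynomials of degree $c-c'$. We call each pair of opposite arrows a **link**.

A **block** is a quiver with a superpotential $W$, an entry slice with nodes $c^-$, and an exit slice with nodes $c^+$. On each link that the block touches, only one of $x,y$ is an arrow. We call it a **slice arrow**. The other is the composite given by

$$\text{exit: }\ y=\partial_xW\ \text{ or }\ x=-\partial_yW,\qquad\quad \text{entry: }\ y=-\partial_xW\ \text{ or }\ x=\partial_yW. \tag{3.1}$$

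The algebra of a block is its path algebra modulo the F-terms of the non-slice arrows. Paths in superpotentials are read from left to right.

### 3.1 Bridges

A **$\lambda$-bridge** at $c$ changes only the node $c$ and touches only its two links. The rest of the two slices is shared, together with its relations $xy=yx$. There are slice arrows $c^-\to c\pm1\to c^+$, one further arrow $\gamma:c^+\to c^-$, and

$$W=yx\gamma-xy\gamma .$$

A **$\rho$-bridge** is obtained by exchanging entry and exit and changing the sign of $W$.

### 3.2 Seven-brane blocks

We write the block of a horizontal 7-brane for $f=x^a+y^b$. To restore $\kappa$, replace $W(x,y)$ by $\kappa^{-1}W(x,\kappa y)$, which preserves (3.1).

For $b=1$ the slice arrows are all the $x$'s. There are also arrows $u:c^-\to c^+$ and $v:(c+a)^+\to c^-$, and

$$W=\sum_c\,(x_+vu-x_-uv)-x_+^h+x_-^h,$$

where the subscript indicates the slice. For $a=1$, exchange $x$ with $y$ and change the sign of $W$.

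For $a,b\ge2$, take nodes $(i,j)$ with $0\le i\le a$ and $0\le j\le b$, omitting $(a,0)$ and $(0,b)$. Whenever both ends exist, draw arrows

$$X:(i,j)\to(i-1,j),\qquad Y:(i,j)\to(i,j-1),\qquad Z:(i,j)\to(i+1,j+1).$$

The nodes on the boundary of the rectangle belong to the slices:

$$(i,0)=(i-a)^-,\quad (0,j)=(b-j)^-,\quad (i,b)=i^+,\quad (a,j)=(-j)^+ .$$

The arrows $X$ and $Y$ that run along the boundary are slice arrows $x$ and $y$. Add the two missing nodes $0^\pm$, the arrows

$$(a,b)\xrightarrow{v}0^-\xrightarrow{e}(a-1,b-1),\qquad (1,1)\xrightarrow{\bar e}0^+\xrightarrow{v}(0,0),$$

and the slice arrows

$$0^+\xrightarrow{y}(1,b),\quad 0^+\xrightarrow{x}(a,1),\quad (0,b-1)\xrightarrow{x}0^-,\quad (a-1,0)\xrightarrow{y}0^- .$$

The superpotential is

$$W=\sum(XYZ-YXZ)+veZ-Z\bar ev+\big(yY^{b-1}+xX^{a-1}\big)\bar e-e\big(X^{a-1}x+Y^{b-1}y\big), \tag{3.2}$$

where the sum runs over all triangles present in the grid. The $(a-1)(b-1)$ **interior nodes** have rank 2. All slice nodes have rank 1.

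### 3.3 The quiver of a web

For each primitive segment $(p,q)$ of the graph of $\lambda$, with $q>0$, draw in the $(\theta,\xi)$ plane the lines

$$\xi=\frac pq\,\theta+\xi_0+\frac1q\,\mathbb Z,$$

with a generic offset $\xi_0$. At generic $\theta$ there are $h$ lines per unit of $\xi$. Label the gaps between them by consecutive integers increasing with $\xi$. At a crossing, the gap that opens inherits the label of the gap that closes.

The crossings with $0<\theta<1$, taken modulo $\xi\to\xi+1$, give an ordered list of labels in $\mathbb Z_h$. Its length is $\ell_\lambda=\sum|pq'-p'q|$, summed over pairs of segments. The label of the gap through a fixed $\xi$ changes by $-\sum p=\delta$ during this period. The function $\rho$ gives a list of length $\ell_\rho$ in the same way.

Now form a chain consisting of the 7-brane blocks, the $\lambda$-bridges in the order of their list, and the $\rho$-bridges in the reverse order of theirs. Identify each exit slice with the next entry slice. Close the chain by identifying node $c+\delta$ of the last slice with node $c$ of the first.

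The total superpotential is the sum over blocks, with one rule for each pair of successive blocks touching a given link:

- If both use the same slice arrow, the two arrows are identified.
- Otherwise both arrows are kept and a mass term is added. It is $-xy$ if the earlier block uses $x$, and $+xy$ if it uses $y$.

**Main result.** *For every web of Section 2, the path algebra $\Lambda$ of this quiver modulo its F-terms has center $R$ and is an NCCR of $R$. The number of gauge groups is*

$$G=\ell_\lambda+\ell_\rho+\sum_r(a_rb_r+1)=2g+L-2. \tag{3.3}$$

*Of these, $\sum_r(N_r-1)(h-N_r-1)$ are $SU(2N)$ and the rest are $SU(N)$.*

The count is immediate. A bridge creates one node, and a 7-brane block creates $h+(a-1)(b-1)=ab+1$. The normalized area of $P$ is $\ell_\lambda+\ell_\rho+h\sum N_r$, so Pick's formula gives the second equality in (3.3). The next two sections prove the rest.

## 4. The blocks from matrix factorizations

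Let $S_\alpha$ be the one-dimensional module at node $\alpha$, and let $I_c\subset\Pi$ be the annihilator of $S_c$. We will establish three properties of every block.

**(B1)** The maps within each slice form $\Pi$, and (3.1) holds.

**(B2)** The maps from entry to exit, and from exit to entry, form the following pairs of bimodules: $(I_c,\Pi)$ for a $\lambda$-bridge, $(\Pi,I_c)$ for a $\rho$-bridge, and $(u\Pi,v\Pi)$ with $uv=f_r$ for a 7-brane block. The maps between an interior node and a slice form projective $\Pi$-modules.

**(B3)** The global dimension is at most 3. For an interior node, $\operatorname{Tor}_3(S_\alpha,S_\alpha)\ne0$. For a slice node, $\operatorname{Tor}_2(S_\alpha,S_\alpha)$ has dimension 1 if the node is shared by both slices, and vanishes otherwise.

Each block is graded, with all cycles of positive weight. Its relations and global dimension can therefore be read from the resolutions of the $S_\alpha$.

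For a $\lambda$-bridge, realize the entry nodes as the indecomposable projective $\Pi$-modules. Take $c^+$ to be the submodule of $c^-$ without constant term, and $\gamma$ to be the inclusion. The resolutions come from

$$0\to c^+\to c^-,\qquad 0\to c^-\to(c-1)\oplus(c+1)\to c^+,$$

and from the Koszul complexes of the entry slice at the other nodes. These give the stated relations and (B1)–(B3). A $\rho$-bridge has the same algebra.

For $b=1$, the F-terms say that $x$ commutes with $u$ and $v$, and (3.1) reads $y=uv-x^a$. The algebra is a $\mathbb Z_h$ cover of $\mathbb C[x]$ tensored with the path algebra of a 2-cycle. It has global dimension 2, and each relation joins different slices. Again (B1)–(B3) follow, and likewise for $a=1$. We turn to the case $a,b\ge2$.

### 4.1 Nodes and arrows

A matrix factorization is a free $\mathbb Z_h$-graded $\mathbb C[x,y]$-module, split into even and odd parts of equal rank, with an odd map $d$ such that $d^2=f$. We let $d$ have degree 0 on the odd part and degree $a$ on the even part.

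Let $c^+$ be the trivial factorization with basis $\omega,d\omega$, where $\omega$ is odd of degree $c$. Define $c^-$ in the same way with $\omega$ even. The rule $\omega\mapsto d\omega$ defines maps $u:c^-\to c^+$ and $v:(c+a)^+\to c^-$.

For $0\le i\le a$ and $0\le j\le b$, let $M_{ij}$ have even generators $E,F$ of degrees $0$ and $i-j+b$, and odd generators $A,B$ of degrees $i$ and $-j$. Its differential is

$$\begin{aligned}dA&=-x^iE+y^{b-j}F,&\qquad dE&=-x^{a-i}A+y^{b-j}B,\\ dB&=y^jE+x^{a-i}F,& dF&=y^jA+x^iB.\end{aligned} \tag{4.1}$$

On the boundary of the rectangle, $M_{ij}$ is a sum of two trivial factorizations. The interior node $(i,j)$ is $M_{ij}$. Let $T$ be the sum of all interior and slice nodes. We will show that the block algebra is $\operatorname{End}T$.

In the basis $(E,A,B,F)$, set

$$X=\operatorname{diag}(1,x,1,x),\quad Y=\operatorname{diag}(1,1,y,y),\quad Z=\operatorname{diag}(xy,y,x,1). \tag{4.2}$$

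These commute with $d$ and with each other.

A map from a trivial factorization is specified by the image of $\omega$. The generators thus give maps

$$A:i^+\to M_{ij},\quad B:(-j)^+\to M_{ij},\quad E:0^-\to M_{ij},\quad F:(i-j+b)^-\to M_{ij}.$$

A map to a trivial factorization is specified by the coefficient of $d\omega$. The dual basis thus gives maps $A^*,B^*,E^*,F^*$ from $M_{ij}$ to $(i-a)^-$, $(b-j)^-$, $0^+$ and $(i-j+b)^+$, respectively. Each of these eight maps freely generates a summand over $\Pi$. Hence $\operatorname{End}T$ has property (B2), and its slices are copies of $\Pi$.

Arrows between interior nodes are sent to (4.2). The remaining new arrows are assigned as follows.

| Arrow | Map |
|---|---|
| $Y$ from the top side, $X$ from the right side | $A$, $B$ |
| $Y$ into the bottom side, $X$ into the left side | $A^*$, $B^*$ |
| $Z$ entering the interior, $Z$ leaving the interior | $F$, $F^*$ |
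| $e$, $\bar e$ | $E$, $E^*$ |
| the two $Z$'s joining boundary nodes | $u$ |

Equation (3.1) is read from (4.1). For example, $F^*\circ A=y$ at $j=b-1$, and $E^*\circ A=-x$ at $i=1$.

The F-terms also hold. Deep in the grid they express the commutativity of (4.2). For arrows along the outermost interior columns and rows they follow from

$$\begin{aligned}X\circ Z&=F\circ B^*-A\circ y\circ E^*&&(i=1),\\ X\circ Z&=B\circ F^*-E\circ y\circ A^*&&(i=a-1),\\ Y\circ Z&=F\circ A^*+B\circ x\circ E^*&&(j=1),\\ Y\circ Z&=A\circ F^*+E\circ x\circ B^*&&(j=b-1),\end{aligned}$$

where the left sides are products of the matrices (4.2). In the first line, for instance, both sides send $(E,A,B,F)$ to $(xyE,xyA,xB,xF)$.

The F-terms of arrows with an end on a slice are of three kinds:

- Entries of (4.2), such as $X\circ A=A\circ x$ and $F^*\circ X=x\circ F^*$.
- The vanishing of $B^*\circ A$, $A^*\circ B$, $F^*\circ E$ and $E^*\circ F$.
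- The formulas (4.1) and their transposes at the four interior corners. Examples are $E\circ v=-A\circ x+B\circ y$ at $(a-1,b-1)$ and $u\circ B^*=y\circ E^*+x\circ F^*$ at $(1,b-1)$.

### 4.2 The arrows generate all maps

The factorization $M_{ij}$ is the tensor product of $(x^i,x^{a-i})$ and $(y^j,y^{b-j})$. Between two nontrivial factorizations of $x^a$, the even homotopy classes multiply the even generator by $x^\mu$, with $0\le\mu\le a-2$. The odd classes have degree $-\nu$ relative to $d$, with $1\le\nu\le a-1$. For $y^b$ the corresponding degrees are $-\mu'$ and $\nu'$, with $0\le\mu'\le b-2$ and $1\le\nu'\le b-1$.

By the Künneth formula, the classes between interior nodes have degrees

$$\text{even: }\ \mu-\mu',\ \ a-\nu+\nu';\qquad\quad\text{odd, relative to }d:\ \ -\nu-\mu',\ \ \mu+\nu'.$$

Since $h=a+b$, the only case that vanishes modulo $h$ is $\mu=\mu'$. Therefore

$$\operatorname{Ext}^1(T,T)=0 .$$

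It also follows that every map $M_{ij}\to M_{i'j'}$ is a combination of the paths $Z^\mu X^{\mu+i-i'}Y^{\mu+j-j'}$ and of maps that factor through slice nodes.

The latter maps are paths too. Each of $A,B,E,F$ and their duals is an arrow composed with powers of $X,Y,Z$. The $x$'s and $y$'s are paths by (3.1). Each $v$ is an arrow, or $A^*\circ A$, or $B^*\circ B$. Each $u$ is an arrow, or $F^*\circ F$, or $E^*\circ E$. So the arrows generate $\operatorname{End}T$.

No arrow is redundant. The weights $b$ for $x$ and $a$ for $y$ induce a grading of $\operatorname{End}T$. In it the $Z$'s and the four slice arrows at $0^\pm$ have weight $h$, and all other arrows have weight zero. Place $0^+$ at $(\frac12,\frac12)$ and $0^-$ at $(a-\frac12,b-\frac12)$. An arrow of weight zero then lowers $i+j$ by one and raises neither coordinate. Comparing endpoints shows that no arrow is parallel to a longer path of the same weight.

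### 4.3 The F-terms are all the relations

A slice node $\alpha$ has exactly one outgoing non-slice arrow, $\alpha\to\alpha'$. Its F-term gives a complex

$$0\to\alpha'\to\bigoplus_{\beta\to\alpha}\beta\to\alpha. \tag{4.3}$$

Up to signs and the exchange of $x$ with $y$, the cases are the following.

| $\alpha$ | $\alpha'$ | First map |
|---|---|---|
| $(i,b)$, $2\le i\le a-1$ | $(i,b-1)$ | $(F^*,X)$ |
| $(1,b)$ | $(1,b-1)$ | $(F^*,E^*,B^*)$ |
| $(a,b)$ | $0^-$ | $E$ |
| $0^+$ | $(0,0)$ | $F$ |
| $(i,0)$, $1\le i\le a-2$ | $(i+1,1)$ | $(A^*,X)$ |
| $(a-1,0)$ | $(a,1)$ | $B$ |
| $(0,0)$ | $(1,1)$ | $(A^*,B^*,E^*)$ |
| $0^-$ | $(a-1,b-1)$ | $(A^*,B^*,F^*)$ |

In each case, (4.1) and (4.2) show that the first map has a unit maximal minor on one parity. On the other parity it has maximal minors $\pm x$ and $\pm y$. It is therefore injective with torsion-free cokernel. The ranks in (4.3) add up and the last map is generically onto, so (4.3) is exact.

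Apply the left exact functor $\operatorname{Hom}(T,-)$. By Section 4.2 the final cokernel is $S_\alpha$. We obtain a resolution of length 2 whose only relation is the F-term.

For an interior node, take the Koszul complex of $X,Y,Z$:

$$0\to M_{ij}\to M_{i-1,j}\oplus M_{i,j-1}\oplus M_{i+1,j+1}\to M_{i+1,j}\oplus M_{i,j+1}\oplus M_{i-1,j-1}\to M_{ij}\to0 .$$

It is exact, because on each of $E,A,B,F$ one of the matrices (4.2) equals 1. Every arrow into $(i,j)$ factors through the last map. Since $\operatorname{Ext}^1(T,T)=0$, applying $\operatorname{Hom}(T,-)$ gives a projective resolution of $S_{(i,j)}$.

The middle terms do not contain $M_{ij}$, so both ends survive in the minimal resolution $P_3\to P_2\to P_1\to P_0$. In particular $\operatorname{rk}P_2=\operatorname{rk}P_1$, and this is the total rank of the sources of the incoming arrows.

The targets of the outgoing arrows have the same total rank. Indeed, both totals equal 6, minus one if $i=1$ or $j=1$, minus one if $i=a-1$ or $j=b-1$. The F-terms of the outgoing arrows have nonzero quadratic parts and start at distinct nodes, so they define a direct summand of $P_2$. By the rank count they give all of $P_2$.

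Thus the F-terms generate all relations, and the block algebra is $\operatorname{End}T$. The resolutions just found also prove (B3).

## 5. Gluing the blocks

By (3.1), the F-terms of the slice arrows, including the mass terms, say exactly that successive blocks assign the same $x$ and $y$ to each link. The relation $xy=yx$ at a shared node of a bridge is the same on both slices. It therefore follows from the F-terms of the block that created the node. Hence $\Lambda$ is obtained by gluing the block algebras along copies of $\Pi$.

Unroll the chain into an infinite periodic one, with category of paths $\Gamma$. Then $\Lambda$ is its quotient by the period and is graded by the winding number.

By (B1), an excursion that returns to a slice is an element of $\Pi$. Each block is thus a full subcategory of $\Gamma$. The maps between nodes of different blocks form the tensor product over $\Pi$ of the bimodules in (B2) encountered along the way.

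### 5.1 The center

Consider consecutive $\lambda$-bridges, and lift the labels to $\mathbb Z$. Fix an initial gap $c$. For a final gap $c'$, let $\iota(c')$ count the lines that start below $c$ and end above $c'$. We claim that the tensor product of the ideals of these bridges has no higher Tor and equals

$$\operatorname{span}\{x^iy^j:\ j-i=c'-c,\ \ i\ge\iota(c')\}. \tag{5.1}$$

This is a monomial form of a result in [14], and we prove it by induction. It is clear when there are no crossings.

Suppose the next crossing closes the gap $c'$. Let $\epsilon$ equal 1 if its lower line started below $c$, and 0 otherwise. Define $\epsilon'$ in the same way for its upper line. Straight lines cross only once, so $\epsilon\ge\epsilon'$. The monomials reaching $c'$ through $y$ and through $x$ obey, respectively,

$$i\ge\iota(c')+\epsilon,\qquad i\ge\iota(c')+1-\epsilon' .$$

The intersection of these two sets is $xy$ times the old set. The two-term resolution of $I_{c'}$ therefore stays exact after tensoring. Their union is $i\ge\iota(c')+\epsilon-\epsilon'$, which is the new value of $\iota(c')$. This proves the claim.

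The same argument applies to $\rho$-bridges traversed backwards. The other factors in (B2) are invertible or projective. Hence all the tensor products in $\Gamma$ have no higher Tor, and they are torsion-free over $R_0=\mathbb C[x,y]^{\mathbb Z_h}$.

A loop of winding number $m>0$ at a slice node joins the gap through $(\theta,\xi)$ to the gap through $(\theta+m,\xi+n)$, for some integer $n$. For such a loop,

$$j-i=nh+m\delta,\qquad \iota=\sum_{(p,q)}\max(mp-nq,0)=\max_k\,\big[m(\lambda(k)-\lambda(0))-nk\big].$$

The last equality uses the concavity of $\lambda$. These are exactly the degree condition and the inequality (2.2) for $u^mx^iy^j$.

Negative winding gives the monomials $v^mx^iy^j$ in the same way. The labels match because block $r$ lowers them by $a_r$, and $\deg v-\sum a_r\equiv-\delta$. One turn forwards and one turn backwards give $f$. Thus the loops at every slice node form the ring $R$.

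Over the fraction field of $R_0$, all slice nodes are isomorphic and each interior node is a sum of two of them. So $\Lambda$ embeds in a matrix algebra over the fraction field of $R$.

We check that the scalars $\zeta\in R$ belong to $\Lambda$ at interior nodes as well. This is clear for winding zero. For positive winding, write $\zeta=u\circ\zeta'$ on the exit slice of the block. Then $\zeta$ acts on the interior node as

$$E\circ\zeta'\circ E^*+F\circ\zeta'\circ F^*,$$

as one sees by composing with the injective map $(E^*,F^*)$. For negative winding use $v,A,B$.

The center of $\Lambda$ is therefore $R$. Composing with maps to and from a fixed slice node embeds each space of paths in a finite free $R$-module. Hence $\Lambda$ is finite over $R$.

### 5.2 Global dimension

For every $\Gamma$-module $V$ there is an exact triangle

$$\bigoplus_{\text{slices}}\Gamma\otimes^{\mathbf L}_\Pi V\ \longrightarrow\ \bigoplus_{\text{blocks }\mathcal B}\Gamma\otimes^{\mathbf L}_{\mathcal B}V\ \longrightarrow\ V, \tag{5.2}$$

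where the first map is the difference of the maps to the two adjacent blocks.

To prove this, evaluate at a node $\alpha$ of a block $\mathcal B_0$. The term of $\mathcal B_0$ gives $V(\alpha)$. For any other block $\mathcal B$, let $\Pi$ be its slice facing $\mathcal B_0$. The vanishing of Tor gives

$$\Gamma(-,\alpha)|_{\mathcal B}=\Gamma(\Pi,\alpha)\otimes^{\mathbf L}_\Pi\mathcal B(-,\Pi).$$

So the term of $\mathcal B$ cancels against the term of that slice, and (5.2) follows.

The triangle is natural and periodic, so it also holds for $\Lambda$, with sums over one period. Slices have global dimension 2 and blocks at most 3. Hence $\Lambda$ has global dimension at most 3.

Moreover, every $S_\alpha$ has projective dimension exactly 3. For interior nodes this follows from (B3) and (5.2). A slice node lies in a finite number $n\ge1$ of consecutive slices, since a 7-brane block replaces every node. From (5.2) we get an exact sequence

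$$\operatorname{Tor}_3^\Gamma(S_\alpha,S_\alpha)\to\bigoplus_{\text{slices}}\operatorname{Tor}_2^\Pi(S_\alpha,S_\alpha)\to\bigoplus_{\mathcal B}\operatorname{Tor}_2^{\mathcal B}(S_\alpha,S_\alpha).$$

The middle term has dimension $n$. By (B3) the last has dimension $n-1$. So the first is nonzero.

### 5.3 Crepancy

Let $\mathfrak m\subset R$ be the ideal of the origin. The algebra $\Lambda/\mathfrak m\Lambda$ is finite-dimensional and graded by winding, so its simple modules are graded. They are therefore simple $\Gamma$-modules supported at the origin, which are the $S_\alpha$.

We now use the argument of [20]. Take a maximal $\Lambda$-regular sequence in $\mathfrak m$, of length $D$. The quotient $V$ of $\Lambda_{\mathfrak m}$ by this sequence has projective dimension at most $D$ and contains some $S_\alpha$. As the global dimension is at most 3, the map $\operatorname{Ext}^3(V,-)\to\operatorname{Ext}^3(S_\alpha,-)$ is onto. Hence $D\ge3$, and $\Lambda$ is Cohen–Macaulay at the origin.

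Next consider points where $(x,y)\ne(0,0)$. There $\mathbb Z_h$ acts freely, the bridges are trivial, and each $M_{ij}$ splits locally into trivial factorizations. The spaces of paths are locally sums of ideals $(v,\prod_{r\in J}f_r)$ of the hypersurface $uv=f$, for subsets $J$ of the horizontal branes. These are Cohen–Macaulay.

The remaining points lie over $x=y=0$. The winding number defines a $\mathbb C^*$ action, and each such point has the origin in the closure of its orbit. The non-Cohen–Macaulay locus is closed and invariant, so it is empty.

It remains to identify $\Lambda$ with an endomorphism ring. Let $\varepsilon$ be the idempotent of one slice node, so that $\varepsilon\Lambda\varepsilon=R$. Both sides of

$$\Lambda\to\operatorname{End}_R(\Lambda\varepsilon)$$

are reflexive. By Morita theory, it suffices to show that $\Lambda\varepsilon\Lambda=\Lambda$ at each prime $\mathfrak p\subset R$ of height one.

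The monomials of nonzero winding vanish simultaneously only on a set of dimension at most one. So one of them is not in $\mathfrak p$, and by symmetry we may take its winding to be positive. Inverting it makes $R$ toric.

The monomials of nonnegative winding outside $\mathfrak p$ then fill either the cone (2.2) or a facet other than $m=0$. In both cases their slopes $n/m$ are dense in an interval. Choose such a monomial $\zeta$, with $m>0$, whose slope differs from every $p/q$.

A high power of $\zeta$, starting at any slice node, is represented by a long segment in the $(\theta,\xi)$ plane. Bend this segment slightly near its midpoint so that it passes through a gap representing $\varepsilon$. Both halves still cross each family of lines in the original direction, so the numbers $\iota$ in (5.1) add. This power of $\zeta$ therefore factors through $\varepsilon$.

At an interior node, $\zeta$ factors through slice nodes. Thus a power of $\zeta$ annihilates $\Lambda/\Lambda\varepsilon\Lambda$. Since $\zeta\notin\mathfrak p$, this completes the proof of the main result.

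## 6. Fractional Seiberg duals: going beyond toric geometry

### 6.1 The general case

Start from a toric web of any genus, with all $N_i=1$ and no crossings. Choose a 7-brane of charge $C_0$, and let $h=\frac12\sum_i|C_0\cdot C_i|$. Move around it some of the branes that follow it, all with $C_0\cdot C_i>0$. Let $s$ be the sum of these intersection numbers. The monodromy acts on the moved branes and on $C_0$ by

$$C_i\to C_i+(C_0\cdot C_i)\,C_0,\qquad C_0\to-C_0,\qquad N_0=s-1 .$$

For $s=h$ this is Seiberg duality, and for $s=1$ the brane is detached. For $2\le s<h$, the reversed leg crosses the remaining legs with $C_0\cdot C_i>0$. This produces $(s-1)(h-s)$ intersections of 5-branes. At genus one, these are the tachyons of [1], counted with the ranks of their nodes.

Only $N_0$ can exceed one, and $N_0\le h-1$. So the main result applies to the resolved web.

We can compare the two webs using (3.3). The block of $C_0$ grows from $h$ nodes to $(s-1)(h-s+1)+1$ nodes. The shear of the moved legs adds $s(h-s)$ bridges. Therefore

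$$\Delta G=2(s-1)(h-s),\qquad \Delta g=(s-1)(h-s). \tag{6.1}$$

Each intersection raises the genus by one and adds two gauge groups. The stable theory has exactly $(s-2)(h-s)$ groups $SU(2N)$.

The example of [1] has $s=2$ and $h=3$. It thus has genus 2 and six groups of equal rank, as found there. For $3\le s<h$, groups of doubled rank appear. If in addition no other leg has charge $\pm C_0$, the singularity is not toric, by Section 2.

### 6.2 A non-toric theory from $dP_2$

Consider the phase of $dP_2$ with 13 chiral fields and charges

$$(-1,0),\quad(2,-3),\quad(1,-1),\quad(-1,2),\quad(-1,2).$$

Move the second brane around the first. Here $s=3$ and $h=4$, and the result is

| Charge | $(-1,-3)$ | $(1,0)$ | $(1,-1)$ | $(-1,2)$ | $(-1,2)$ |
|---|---|---|---|---|---|
| $N_i$ | 1 | 2 | 1 | 1 | 1 |

The second and third legs cross. The resolved polygon has vertices $(0,0)$, $(2,0)$, $(0,4)$ and $(-1,1)$. Its bottom side belongs to a single 7-brane, and its genus is 3.

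The ring $R$ lies in the invariants of $uv=x^2+y^2$ under $\mathbb Z_4$, with degrees $(1,-1,0,2)$ for $(x,y,u,v)$. The monomials $u^mx^iy^j$ are restricted by $3i+j\ge4m$. This threefold is not toric.

The chain consists of the block with $a=b=2$, followed by $\lambda$-bridges at $c=0,1,2,3$. There are no $\rho$-bridges, and $\delta=0$. Number the exit nodes of the 7-brane block $1,\dots,4$, its entry nodes $5,\dots,8$, and its interior node 9. The gauge group is

$$SU(N)^8\times SU(2N).$$

The gluing rule gives four mass terms, on the links $23$, $56$, $78$ and $58$. After integrating them out, 24 bifundamental fields remain, with

$$\begin{aligned}W={}&X_{12}X_{25}X_{51}-X_{14}X_{45}X_{51}+X_{34}X_{47}X_{73}-X_{36}X_{67}X_{73}\\ &+X_{91}\,(X_{12}X_{29}+X_{14}X_{49}-X_{17}X_{79})\\ &+X_{93}\,(X_{35}X_{59}-X_{34}X_{49}+X_{36}X_{62}X_{29})\\ &+X_{96}\,(X_{67}X_{79}-Y_{62}X_{29}-X_{62}X_{25}X_{59})\\ &+X_{98}\,(Y_{84}X_{49}-X_{84}X_{47}X_{79}-X_{84}X_{45}X_{59}).\end{aligned} \tag{6.2}$$

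Anomaly cancellation can be checked directly. Nodes $1,\dots,9$ have $3,3,3,4,3,3,3,2,4$ times $N$ flavors, respectively. Each field charged under $SU(2N)$ appears in three terms, so (6.2) is not the superpotential of a brane tiling.

## 7. Conclusions

We have found the quiver and superpotential for every web whose multiply attached 7-branes are mutually local, and proved that they resolve the corresponding singularity. This carries out the proposal of [1] for all fractional Seiberg duals of toric webs, including the non-toric ones that brane tilings do not reach.

The result concerns the F-term algebra and the D-branes on the resolved geometry. We have not shown that tachyon condensation dynamically selects this geometry, nor that each gauge theory flows to a conformal fixed point.

Webs with several 5-branes ending on each of two mutually non-local 7-branes are also not covered. They arise from repeated monodromies around different nodes. The grids of two such branes would have to intersect, and finding the block that describes this intersection is the natural next step.
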